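\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\setenumerate{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\left(#1\right)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Impossibility of Privacy Amplification under Time-Ordered No-Signalling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study key distribution when each party uses one noisy device many times and the eavesdropper is limited only by time-ordered no-signalling. We show that privacy amplification is impossible in this model. For every hash function, the eavesdropper keeps an advantage proportional to the noise level, however many outputs are hashed. An advantage that does not decay with the number of periods also survives arbitrary two-way communication, provided that one party announces its inputs. The attacks reproduce the honest statistics exactly. They are built by writing these statistics as a mixture over profiles of one-period types, a form that also appears in the analysis of dynamic random utility.
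\end{abstract}

\section{Introduction}
A basic question in cryptography is whether secrecy can rest on causality alone. In device-independent key distribution, Alice and Bob feed inputs to untrusted devices, check that the outputs violate a Bell inequality, and distill a key. If the eavesdropper, Eve, is limited only by the impossibility of signalling, then the key remains safe even if quantum theory is wrong \citep{BHK}. In practice, each party owns one noisy device and uses it in $T$ consecutive periods. The device may have memory, so causality only guarantees that a future input cannot affect a past output. This restriction is called time-ordered no-signalling. Whether it allows a partially secret string to be compressed into an almost secret bit was left open by \citet{AT} and \citet{SW}. We show that it does not.

Suppose that every pair of outputs of the honest devices has probability at least $\eps$. We prove three results.
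\begin{enumerate}
\item For every function that hashes Alice's outputs to one bit, Eve can guess that bit with probability at least $1/2+\eps/8$. The order in $\eps$ is optimal.
\item In every protocol in which one party's inputs become public, Eve can produce a guess whose correlation with Alice's key bit is $10^{-7}\eps^2$ times the correlation between Alice's and Bob's key bits. The public discussion may be two-way and arbitrarily long.
\item The same conclusion holds with private inputs when one party communicates only about one period at a time. This includes the case in which that party draws its inputs independently and stays silent.
\end{enumerate}
None of these bounds depends on $T$, and no test can detect the attacks.

Our construction resembles the analysis of consumer panels in \citet{KA}, developed further in \citet{KAPG}. They write the law of a panel as a mixture over profiles of one-period types and leave the dependence across periods unrestricted. They derive a stability condition by summing out one period at a time, and they show that slices of a panel can hide its dependence across time. A pair of devices generates a panel of the same kind, with inputs in place of budgets. Time-ordered no-signalling is a one-directional form of stability, and an attack is a mixture representation of the honest panel. We expand the honest panel over profiles and, within each profile, introduce serial dependence that cancels in the aggregate.

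Two further steps deliver the general results. The first is a replication lemma: up to a constant factor, every bounded martingale is the average of bounded martingales that move only in a random subset of periods. The second lets Eve bias the outputs as she wishes at the inputs that were used, and restores stability at the inputs that were not.

Noise-tolerant security is known against attacks that treat the periods independently \citep{AGM}. It is also known when no period can signal to any other, which in practice requires many isolated devices \citep{M,HRW10,MRCWB}. With two devices, \citet{BCK} prove security against no-signalling adversaries, but the tolerated noise vanishes as the security level grows. Constant noise can be tolerated if Eve obeys quantum theory \citep{VV,ADFRV}, or if she cannot postpone her measurement \citep{PMLA}.

On the negative side, \citet{HRW13} show that hashing fails when the only restriction is no-signalling between the laboratories. Their attack lets future inputs affect past outputs; see \citet{AHT} for an intermediate model. Under time ordering, \citet{AT} bias one pivotal period and obtain an advantage of order $\eps/T$, which leaves room for polynomial amplification. The closest work is \citet{SW}. They introduce attacks that bias the outputs in a random subset of periods and obtain stronger bounds for particular families of hash functions. We borrow their random subset. To our knowledge, all earlier bounds that hold for every hash function decay with $T$, and none covers general public discussion. Tilting a distribution by the function to be guessed follows the proof by \citet{RVW} of the impossibility theorem of \citet{SV}. Stopping a martingale transform is a classical device \citep{B}.

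Section~\ref{sec:setup} describes the model, and Section~\ref{sec:mixture} develops the mixture representation. Section~\ref{sec:simple} treats hashing. Section~\ref{sec:general} treats general protocols with public inputs, and Section~\ref{sec:private} allows private inputs. Section~\ref{sec:conclusion} concludes. Proofs are collected in Appendix~\ref{app:proofs}.

\section{Setup}\label{sec:setup}
There are $T\geq1$ periods. In period $t$, Alice enters $x_t\in\mathcal X$ and receives $a_t\in\mathcal A$, while Bob enters $y_t\in\mathcal Y$ and receives $b_t\in\mathcal B$. All four sets are finite, and $\mathcal A$ and $\mathcal B$ have at least two elements. We write $a=(a_1,\dots,a_T)$ and $a_{\leq t}=(a_1,\dots,a_t)$, and use similar notation for other variables and ranges of periods.

\begin{definition}[Stability]
A real array $P(a,b|x,y)$ is \emph{stable} if for every $t\in\{0,\dots,T\}$
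\begin{enumerate}
\item $\sum_{a_{>t}}P(a,b|x,y)$ does not depend on $x_{>t}$; and
\item $\sum_{b_{>t}}P(a,b|x,y)$ does not depend on $y_{>t}$.
\end{enumerate}
An array $\varphi(a|x)$ that involves only Alice is stable if it satisfies (i).
\end{definition}

For conditional distributions, stability is the time-ordered no-signalling condition. It implies that the law of $(a_{\leq s},b_{\leq t})$ depends on the inputs only through $(x_{\leq s},y_{\leq t})$. In particular, the two devices never signal to each other. Stable arrays form a linear space.

In each period, the honest devices follow a conditional distribution $Q(a_t,b_t|x_t,y_t)$. It is no-signalling, that is, it has marginals $Q(a_t|x_t)$ and $Q(b_t|y_t)$ that do not depend on the other party's input. The honest panel is
\[
\omega(a,b|x,y)=\prod_{t=1}^TQ(a_t,b_t|x_t,y_t).
\]
We assume throughout that $Q$ is \emph{$\eps$-noisy}: all its entries are at least $\eps>0$. Hence $\eps\leq1/4$. Any no-signalling behavior, quantum or not, becomes $\eps$-noisy for some $\eps>0$ after it is mixed with white noise.

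Eve holds a third device, with input $z$ and output $e$.

\begin{definition}[Attack]
An \emph{attack} is a family of nonnegative arrays $P_z(a,b,e|x,y)$ such that, for every $z$, (i) $\sum_eP_z(a,b,e|x,y)=\omega(a,b|x,y)$; and (ii) $P_z(\cdot,\cdot,e|\cdot,\cdot)$ is stable for every $e$.
\end{definition}

This is the model of \citet{AT}. By (i), Eve cannot signal to Alice and Bob, and they observe the honest statistics. By (ii), they cannot signal to Eve, and time ordering holds conditional on her output. As is standard, Eve may choose $z$ after the public discussion has ended.

We only need outputs $e\in\{-1,1\}$. Call an array $\Delta$ \emph{admissible} if it is stable and $|\Delta|\leq\omega$ entrywise. Then attacks with binary output are exactly the families
\begin{equation}\label{eq:attack}
P_z(a,b,e|x,y)=\tfrac12\left[\omega(a,b|x,y)+e\,\Delta_z(a,b|x,y)\right]
\end{equation}
with every $\Delta_z$ admissible. If $K\in\{-1,1\}$ is a key bit, then Eve guesses it with probability $(1+\E[Ke])/2$.

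\section{Mixture Representation of Attacks}\label{sec:mixture}
Here we construct admissible arrays from martingales. Fix conditional distributions $\sigma_t(a_t|x_t)$, $t=1,\dots,T$. In period $t$ we split $Q$ into two types:
\[
Q=\eps U_t+(1-\eps)R_t,\qquad U_t(a_t,b_t|x_t,y_t)=\sigma_t(a_t|x_t)\,Q(b_t|y_t).
\]
Since $Q\geq\eps$, the remainder $R_t$ is nonnegative. Both types are no-signalling, and both give Bob the marginal $Q(b_t|y_t)$. Under $U_t$, Alice's output is independent of Bob's, so it can be biased without affecting him.

A \emph{profile} is the set $S\subseteq\{1,\dots,T\}$ of periods with type $U_t$. Let $\E_S$ denote the expectation when each period belongs to $S$ independently with probability $\eps$. Then
\begin{equation}\label{eq:mixture}
\omega=\E_S[\omega_S],\qquad \omega_S=\prod_{t\in S}U_t\prod_{t\notin S}R_t.
\end{equation}

\begin{definition}[$\sigma$-Martingale]
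A \emph{$\sigma$-martingale} is a sequence of real functions $f_t(x_{\leq t},a_{\leq t})$, $t=0,\dots,T$, such that $\sum_{a_t}\sigma_t(a_t|x_t)f_t=f_{t-1}$ for all $t\geq1$, $x_{\leq t}$, and $a_{<t}$. It \emph{moves only in $S$} if $f_t=f_{t-1}$ for all $t\notin S$.
\end{definition}

\begin{lemma}\label{lem:tilt}
For every profile $S$, let $h^S$ be a $\sigma$-martingale with values in $[-1,1]$ that moves only in $S$. Then $\Delta=\E_S[\omega_S\,h^S_T]$ is admissible.
\end{lemma}

Lemma~\ref{lem:tilt} lets the bias in a period of $S$ depend on Alice's entire past. The next lemma shows that moving only in $S$ costs no more than a constant factor. From now on,
\[
c=10^{-7}\eps^2 .
\]

\begin{lemma}[Replication]\label{lem:replicate}
Let $f$ be a $\sigma$-martingale with values in $[-1,1]$. For every $S$ there is a $\sigma$-martingale $h^S$ with values in $[-1,1]$ that moves only in $S$, such that
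\[
\E_S\left[h^S_t(x_{\leq t},a_{\leq t})\right]=c\,f_t(x_{\leq t},a_{\leq t})\qquad\text{for all }t,\ x,\ a.
\]
\end{lemma}

Copying the increments of $f$ in the periods of $S$ gives the right average, but the resulting process is not bounded uniformly in $T$. Stopping it restores boundedness, but the average is then wrong on paths along which $f$ oscillates many times. Such paths are rare, yet public discussion can single them out. The proof uses a feedback rule under which every oscillation of $f$ pulls the process back toward its target.

Together, the two lemmas allow Eve to imitate any information that Bob has about Alice's data.

\begin{proposition}\label{prop:lift}
Let $\beta(y,b)=\prod_t\beta_t(y_t,b_t)$ with $\beta_t\geq0$, and let $\varphi(a|x)$ be stable with
\[
|\varphi(a|x)|\leq\sum_{y,b}\beta(y,b)\,\omega(a,b|x,y)\qquad\text{for all }a,x.
\]
Then there is an admissible $\Delta$ such that
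\[
\sum_{y,b}\beta(y,b)\,\Delta(a,b|x,y)=c\,\varphi(a|x)\qquad\text{for all }a,x.
\]
\end{proposition}

\section{The Simple Setup: Hashing}\label{sec:simple}
In this section, Alice's inputs $x^0$ are public and her key bit is $K(a)$, for a publicly known function $K:\mathcal A^T\to\{-1,1\}$. This covers hashing with a public seed, since Eve can choose $z$ after seeing the seed. We begin with an example.

\begin{example}[Parity of noisy PR boxes]\label{ex:pr}
Let inputs and outputs be bits. Following \citet{PR}, let $Q(a_t,b_t|x_t,y_t)$ equal $1/2-\eps$ if $a_t\oplus b_t=x_ty_t$, and $\eps$ otherwise, where $\eps<1/4$. Take $K(a)=(-1)^{a_1+\dots+a_T}$. The array $K\omega$ is not stable, because
\[
\sum_{a_T}(-1)^{a_T}Q(a_T,b_T|x_T,y_T)=(1/2-2\eps)(-1)^{b_T+x_Ty_T}
\]
depends on $x_T$. In contrast, $\Delta=\eps K(a)\prod_{t<T}Q(a_t,b_t|x_t,y_t)$ is admissible and gives $\E[Ke]=4\eps$. The device remembers the earlier outputs and biases only the last one.
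\end{example}

For a function such as majority, no single period matters much, and Eve has to spread the bias over many periods. The next theorem shows that she can always do so.

\begin{theorem}\label{thm:hash}
\leavevmode
\begin{enumerate}
\item For every $T$, $x^0\in\mathcal X^T$, and $K:\mathcal A^T\to\{-1,1\}$, there is an attack such that $\E[Ke\mid x^0,y]\geq\eps/4$ for all $y$.
\item For the devices of Example~\ref{ex:pr} and $K(a)=(-1)^{a_1}$, every attack has $\E[Ke\mid x,y]\leq8\eps$.
\end{enumerate}
\end{theorem}

Part (ii) is a standard consequence of no-signalling, which we include for comparison. For these devices, the best hash of arbitrarily many outputs improves on a single raw output by a factor of at most $32$. The proof of part (i) needs only Lemma~\ref{lem:tilt} and a stopping argument.

\section{General Case: Two-Way Communication}\label{sec:general}
Theorem~\ref{thm:hash} controls Eve's advantage on average. This is not enough once Alice and Bob talk, because their messages restrict the outputs to a set of exponentially small probability. The next result holds output by output.

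\begin{theorem}\label{thm:pointwise}
For every $T$, $y^0\in\mathcal Y^T$, and $H:\mathcal B^T\to[-1,1]$, there is an admissible $\Delta$ such that
\[
\Delta(a,b|x,y^0)=c\,H(b)\,\omega(a,b|x,y^0)\qquad\text{for all }a,b,x.
\]
\end{theorem}

Thus, when Bob's inputs are $y^0$, the conditional mean of $e$ given all the data of both parties is $cH(b)$. For binary $H$, Eve receives $H(b)$ through a binary symmetric channel whose quality does not depend on $T$. Example~\ref{ex:pr} suggests that such a bias would let one party signal to the other. We remove the signal by applying Proposition~\ref{prop:lift} from the first period in which Bob's input differs from $y^0$.

We now turn to protocols. Alice and Bob have independent private random tapes and an authenticated public channel. Each input and each message of a party is determined by that party's tape, its earlier outputs, and the earlier messages. Messages may be sent at any time. Let $\tau$ be the transcript of all messages, which ranges over a finite set. At the end, Alice and Bob compute $K_A,K_B\in[-1,1]$, each from their own tape, their own outputs, and $\tau$.

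Let $\alpha_\tau(x,a)$ be the probability, over Alice's tape, that she chooses $x$ and sends her part of $\tau$ when she receives the outputs $a$ and Bob's part of $\tau$. Define $\beta_\tau(y,b)$ in the same way for Bob. If Eve sets $z=\tau$, then
\begin{equation}\label{eq:run}
\Pr(\tau,x,a,y,b,e)=\alpha_\tau(x,a)\,\beta_\tau(y,b)\,P_\tau(a,b,e|x,y).
\end{equation}

\begin{definition}[Public Inputs]
Bob's inputs are \emph{public} if for every $\tau$ there is $y^\tau$ such that $\beta_\tau(y,b)=0$ whenever $y\neq y^\tau$.
\end{definition}

This holds whenever Bob announces his inputs at some point, as he does in the usual sifting step. His inputs may be adaptive, and Alice's may remain private. The names of the parties can of course be exchanged.

\begin{theorem}\label{thm:public}
For every protocol in which Bob's inputs are public, there is an attack such that
\[
\E[K_A\,e]=c\,\E[K_AK_B].
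\]
\end{theorem}

The theorem covers parameter estimation, advantage distillation, noisy preprocessing, error correction, and hashing, in any order. To translate it into the usual security parameters, suppose that $\tau$ determines whether the parties accept, and that they output nonempty bit strings when they do. Let $p$ be the probability of acceptance. Let $\delta_{\mathrm{cor}}$ be the probability that they accept with different keys. Both are the same under every attack as with honest devices. Let $\delta_{\mathrm{sec}}$ be the total variation distance between the joint law of Alice's key, $\tau$, and $e$, and the law obtained by replacing each accepted key with an independent uniform string.

\begin{corollary}\label{cor:security}
For every protocol in which Bob's inputs are public, there is an attack with
\[
\delta_{\mathrm{sec}}\geq\frac c2\,(p-2\delta_{\mathrm{cor}}).
\]
\end{corollary}

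Hence, at a fixed noise level, no sequence of such protocols has $\delta_{\mathrm{sec}}\to0$ and $\delta_{\mathrm{cor}}\to0$ while $p$ stays away from zero. This is true even for a key of one bit. In particular, the vanishing noise in \citet{BCK} cannot be avoided within this class of protocols.

\section{Private Inputs}\label{sec:private}
The parties might try to escape Theorem~\ref{thm:public} by keeping their inputs secret, and perhaps by using the inputs themselves as raw key. This does not help when the reconciliation goes in one direction.

\begin{definition}[Separable Communication]
Bob's communication is \emph{separable} if for every $\tau$ there are functions $\beta_{\tau,t}\geq0$ such that $\beta_\tau(y,b)=\prod_t\beta_{\tau,t}(y_t,b_t)$.
\end{definition}

This holds when Bob uses independent randomness in different periods, and each of his inputs and messages depends only on earlier messages and on his data and randomness from a single period. For instance, he may stay silent, reveal test periods, or discard periods according to their outcomes. Alice's messages are unrestricted, and so is the way in which both parties compute their keys.

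\begin{theorem}\label{thm:private}
The conclusions of Theorem~\ref{thm:public} and Corollary~\ref{cor:security} also hold for every protocol in which Bob's communication is separable.
\end{theorem}

\section{Conclusion}\label{sec:conclusion}
We have shown that time ordering alone does not support privacy amplification with two noisy devices. Every hash function leaves the eavesdropper an advantage of the order of the noise. Public discussion cannot drive her advantage to zero if one party reveals its inputs or communicates separably. Thus, the security that quantum theory provides for such protocols does not follow from causality.

Two questions remain. Our results do not cover protocols in which both parties keep some inputs private and neither communicates separably. We also do not know whether the factor $\eps^2$ in Theorems~\ref{thm:pointwise}--\ref{thm:private} can be improved to $\eps$. We have not tried to optimize the numerical constants.

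\begin{thebibliography}{99}
\bibitem[Ac\'in et al.(2006)]{AGM} Ac\'in, A., Gisin, N. and Masanes, L. (2006). From Bell's theorem to secure quantum key distribution. \emph{Physical Review Letters}, 97, 120405.
\bibitem[Arnon-Friedman et al.(2018)]{ADFRV} Arnon-Friedman, R., Dupuis, F., Fawzi, O., Renner, R. and Vidick, T. (2018). Practical device-independent quantum cryptography via entropy accumulation. \emph{Nature Communications}, 9, 459.
\bibitem[Arnon-Friedman et al.(2012)]{AHT} Arnon-Friedman, R., H\"anggi, E. and Ta-Shma, A. (2012). Towards the impossibility of non-signalling privacy amplification from time-like ordering constraints. arXiv:1205.3736.
\bibitem[Arnon-Friedman and Ta-Shma(2012)]{AT} Arnon-Friedman, R. and Ta-Shma, A. (2012). Limits of privacy amplification against nonsignaling memory attacks. \emph{Physical Review A}, 86, 062333.
\bibitem[Barrett et al.(2012)]{BCK} Barrett, J., Colbeck, R. and Kent, A. (2012). Unconditionally secure device-independent quantum key distribution with only two devices. \emph{Physical Review A}, 86, 062326.
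\bibitem[Barrett et al.(2005)]{BHK} Barrett, J., Hardy, L. and Kent, A. (2005). No signaling and quantum key distribution. \emph{Physical Review Letters}, 95, 010503.
\bibitem[Burkholder(1966)]{B} Burkholder, D. L. (1966). Martingale transforms. \emph{Annals of Mathematical Statistics}, 37, 1494--1504.
\bibitem[H\"anggi et al.(2010)]{HRW10} H\"anggi, E., Renner, R. and Wolf, S. (2010). Efficient device-independent quantum key distribution. \emph{EUROCRYPT 2010}, 216--234.
\bibitem[H\"anggi et al.(2013)]{HRW13} H\"anggi, E., Renner, R. and Wolf, S. (2013). The impossibility of non-signaling privacy amplification. \emph{Theoretical Computer Science}, 486, 27--42.
\bibitem[Kashaev and Aguiar(2022)]{KA} Kashaev, N. and Aguiar, V. H. (2022). Nonparametric analysis of dynamic random utility models. arXiv preprint.
\bibitem[Kashaev et al.(2023)]{KAPG} Kashaev, N., Aguiar, V. H., Pl\'avala, M. and Gauthier, C. (2023). Dynamic and stochastic rational behavior. arXiv:2302.04417.
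\bibitem[Masanes(2009)]{M} Masanes, L. (2009). Universally composable privacy amplification from causality constraints. \emph{Physical Review Letters}, 102, 140501.
\bibitem[Masanes et al.(2014)]{MRCWB} Masanes, L., Renner, R., Christandl, M., Winter, A. and Barrett, J. (2014). Full security of quantum key distribution from no-signaling constraints. \emph{IEEE Transactions on Information Theory}, 60, 4973--4986.
\bibitem[Pironio et al.(2013)]{PMLA} Pironio, S., Masanes, L., Leverrier, A. and Ac\'in, A. (2013). Security of device-independent quantum key distribution in the bounded-quantum-storage model. \emph{Physical Review X}, 3, 031007.
\bibitem[Popescu and Rohrlich(1994)]{PR} Popescu, S. and Rohrlich, D. (1994). Quantum nonlocality as an axiom. \emph{Foundations of Physics}, 24, 379--385.
\bibitem[Reingold et al.(2004)]{RVW} Reingold, O., Vadhan, S. and Wigderson, A. (2004). A note on extracting randomness from Santha--Vazirani sources. Manuscript.
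\bibitem[Salwey and Wolf(2016)]{SW} Salwey, B. and Wolf, S. (2016). Stronger attacks on causality-based key agreement. \emph{IEEE International Symposium on Information Theory}.
\bibitem[Santha and Vazirani(1986)]{SV} Santha, M. and Vazirani, U. (1986). Generating quasi-random sequences from semi-random sources. \emph{Journal of Computer and System Sciences}, 33, 75--87.
\bibitem[Vazirani and Vidick(2014)]{VV} Vazirani, U. and Vidick, T. (2014). Fully device-independent quantum key distribution. \emph{Physical Review Letters}, 113, 140501.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:tilt}}
By \eqref{eq:mixture}, $|\Delta|\leq\E_S[\omega_S]=\omega$. It remains to show that each $\omega_Sh^S_T$ is stable. Let $Q^S_t$ equal $U_t$ for $t\in S$ and $R_t$ otherwise. Condition (ii) of stability holds because $h^S_T$ does not involve $(y,b)$ and every $Q_t^S$ is no-signalling.

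For condition (i), note that for every $t\geq1$
\[
\sum_{a_t}Q^S_t(a_t,b_t|x_t,y_t)\,h^S_t=Q(b_t|y_t)\,h^S_{t-1}.
\]
For $t\in S$ this is the martingale property. For $t\notin S$ it follows from $h^S_t=h^S_{t-1}$. Summing out $a_T,a_{T-1},\dots,a_{t+1}$ in turn, we get
\[
\sum_{a_{>t}}\omega_Sh^S_T=h^S_t\prod_{k\leq t}Q^S_k(a_k,b_k|x_k,y_k)\prod_{k>t}Q(b_k|y_k),
\]
which does not depend on $x_{>t}$. \qed

\subsection{Proof of Lemma~\ref{lem:replicate}}
Set
\[
\kappa=10^{-3}\eps,\qquad \mu=10^{-6}\eps^2,\qquad m=\mu/5,\qquad F(s)=1+\kappa s^2,\qquad I_t=\ind{t\in S}.
\]

\textbf{Step 1: Approximate replication.} We construct $\sigma$-martingales $\theta^S$ that move only in $S$, take values in $(-\pi/2,\pi/2)$, and satisfy
\begin{equation}\label{eq:approx}
\left|\E_S[\theta^S_t]-\mu f_t\right|\leq\mu/2\qquad\text{for all }t,\ x,\ a.
\end{equation}
We drop the superscript $S$. Let $\theta_0=\arctan(\mu f_0)$, and define recursively
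\[
u_t=\frac{\tan\theta_t-\mu f_t}{F(f_t)},\qquad v_t=\frac{\mu+2\kappa f_tu_t}{\eps},\qquad
\theta_{t+1}=\theta_t+I_{t+1}\,v_t\cos^2\theta_t\,(f_{t+1}-f_t).
\]
We check below that $\theta_{t+1}$ stays in $(-\pi/2,\pi/2)$. For fixed $S$, the coefficient of $f_{t+1}-f_t$ depends only on $(x_{\leq t},a_{\leq t})$. Hence $\theta$ is a $\sigma$-martingale that moves only in $S$.

Fix $(x,a)$ for the rest of this step. Then $f_0,\dots,f_T$ are numbers in $[-1,1]$, and only $S$ is random. Consider the move from $t$ to $t+1$. Write $\theta,u,v,f$ for the values at $t$, use primes for the values at $t+1$, and let
\[
I=I_{t+1},\qquad D=f'-f,\qquad w=vD.
\]
The variable $I$ is independent of $(\theta,u,w)$.

\emph{The process stays in the interval.} We have $|u|\cos\theta\leq1+\mu$ and $|D|\leq2$. Therefore
\[
|w|\cos\theta\leq\frac{2\left(\mu+2\kappa(1+\mu)\right)}{\eps}\leq\frac18 .
\]
So the step $w\cos^2\theta$ is at most $(\cos\theta)/8$ in absolute value. The distance from $\theta$ to $\pm\pi/2$ is at least $\cos\theta$, and hence $\theta'\in(-\pi/2,\pi/2)$.

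Between $\theta$ and $\theta+w\cos^2\theta$ the cosine is at least $(\cos\theta)/2$, so $|\tan''|\leq16/\cos^3\theta$ there. By Taylor's theorem,
\[
\tan\theta'=\tan\theta+I(w+r),\qquad |r|\leq8w^2\cos\theta,
\]
where $r$ does not depend on $I$. In particular,
\begin{equation}\label{eq:r}
|r|\leq8w^2,\qquad |r|\leq|w|,\qquad |ur|\leq9w^2.
\end{equation}

\emph{The error contracts.} We have $\eps w=\mu D+2\kappa fuD$ and $F(f')=F(f)+2\kappa fD+\kappa D^2$. Thus,
\begin{align*}
F(f')u'&=F(f)u+I(w+r)-\mu D\\
&=\left(F(f')-\kappa D^2\right)u+(I-\eps)w+Ir.
\end{align*}
That is,
\[
u'=(1-\gamma)u+\xi,\qquad \gamma=\frac{\kappa D^2}{F(f')},\qquad \xi=\frac{(I-\eps)w+Ir}{F(f')}.
\]
The number $\gamma$ is not random, and $\kappa D^2/2\leq\gamma<1$. Conditional on $I_1,\dots,I_t$, the mean of $\xi$ is $\eps r/F(f')$. Its conditional second moment is at most $2\eps w^2+2\eps r^2\leq4\eps w^2$. Using \eqref{eq:r}, we obtain
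\begin{align}
\E_S[u'^2]&\leq(1-\gamma)\,\E_S[u^2]+22\,\E_S[\eps w^2],\label{eq:second}\\
\left|\E_S[u']\right|&\leq(1-\gamma)\left|\E_S[u]\right|+8\,\E_S[\eps w^2].\label{eq:first}
\end{align}
Moreover, since $D^2\leq2\gamma/\kappa$,
\[
\eps w^2\leq\frac{2(\mu^2+4\kappa^2u^2)D^2}{\eps}\leq\gamma\left(\frac{4\mu^2}{\eps\kappa}+\frac{16\kappa}{\eps}u^2\right)=\gamma\left(0.02\,m+0.016\,u^2\right).
\]
If $\E_S[u^2]\leq m$, then $\E_S[\eps w^2]\leq0.036\,\gamma m$. Since $22\cdot0.036<1$ and $u_0=0$, induction on \eqref{eq:second} and \eqref{eq:first} gives
\[
\E_S[u_t^2]\leq m\quad\text{and}\quad\left|\E_S[u_t]\right|\leq m\qquad\text{for all }t.
\]

\emph{The average is close to the target.} From $\tan\theta_t=F(f_t)u_t+\mu f_t$ we get
\[
\E_S[\tan^2\theta_t]\leq2(1+\kappa)^2m+2\mu^2\leq3m.
\]
For every real $\ell$,
\[
|\ell-\arctan\ell|=\int_0^{|\ell|}\frac{s^2}{1+s^2}\,ds\leq\frac{\ell^2}{4}.
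\]
Hence $|\E_S[\theta_t]-\mu f_t|\leq(1+\kappa)m+3m/4\leq2m\leq\mu/2$. This proves \eqref{eq:approx}.

\textbf{Step 2: Exact replication.} Let $f^{(0)}=f$. Given $f^{(k)}$, let $\theta^{(k),S}$ be the processes that Step 1 assigns to it, and set
\[
f^{(k+1)}=2\left(f^{(k)}-\mu^{-1}\E_S\left[\theta^{(k),S}\right]\right).
\]
This is a $\sigma$-martingale, and it takes values in $[-1,1]$ by \eqref{eq:approx}. Define
\[
h^S=\frac1{10}\sum_{k\geq0}2^{-k}\theta^{(k),S}.
\]
The series converges uniformly. So $h^S$ is a $\sigma$-martingale that moves only in $S$, and $|h^S|\leq\pi/10<1$. Finally,
\[
2^{-k}\,\E_S\left[\theta^{(k),S}\right]=\mu\left(2^{-k}f^{(k)}-2^{-k-1}f^{(k+1)}\right).
\]
Summing over $k$ gives $\E_S[h^S]=\mu f/10=cf$. \qed

\subsection{Proof of Proposition~\ref{prop:lift}}
If some $\beta_t$ is identically zero, then $\varphi=0$ and we take $\Delta=0$. Otherwise, rescale the $\beta_t$, and $\varphi$ accordingly, so that $\sum_{y_t,b_t}\beta_t(y_t,b_t)Q(b_t|y_t)=1$ for all $t$. Then
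\[
\sigma_t(a_t|x_t)=\sum_{y_t,b_t}\beta_t(y_t,b_t)\,Q(a_t,b_t|x_t,y_t)
\]
is a strictly positive conditional distribution, and the hypothesis reads $|\varphi|\leq\prod_t\sigma_t$. Use these $\sigma_t$ to define $U_t$ and $R_t$. We have $\sum_{y_t,b_t}\beta_tU_t=\sigma_t$, and therefore also $\sum_{y_t,b_t}\beta_tR_t=\sigma_t$. It follows that
\begin{equation}\label{eq:hidden}
\sum_{y,b}\beta(y,b)\,\omega_S(a,b|x,y)=\prod_t\sigma_t(a_t|x_t)\qquad\text{for every }S.
\end{equation}
Define
\[
f_t=\frac{\sum_{a_{>t}}\varphi(a|x)}{\prod_{k\leq t}\sigma_k(a_k|x_k)}.
\]
Since $\varphi$ is stable, $f_t$ depends only on $(x_{\leq t},a_{\leq t})$. By construction, $f$ is a $\sigma$-martingale with values in $[-1,1]$. Take $h^S$ from Lemma~\ref{lem:replicate} and set $\Delta=\E_S[\omega_Sh^S_T]$, which is admissible by Lemma~\ref{lem:tilt}. By \eqref{eq:hidden},
\[
\sum_{y,b}\beta\,\Delta=\E_S[h^S_T]\prod_t\sigma_t=c\,f_T\prod_t\sigma_t=c\,\varphi. \tag*{\qed}
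\]

\subsection{Proof of Theorem~\ref{thm:hash}}
\textbf{Part (i).} Take $\sigma_t(a_t|x_t)=Q(a_t|x_t)$. Then Alice's marginal under every $\omega_S$ is $\prod_tQ(a_t|x_t)$. Let $M_t(a_{\leq t})$ be the conditional mean of $K$ given $a_{\leq t}$ when the inputs are $x^0$. If $|M_0|\geq\eps/4$, then $\Delta=\operatorname{sign}(M_0)\,\omega$ proves the claim. So assume that $|M_0|<\eps/4$.

Let $d_t=\ind{x_t=x^0_t}(M_t-M_{t-1})$. For each $S$, set $g^S_0=0$ and
\[
g^S_t=g^S_{t-1}+\ind{t\in S}\,J_t\,d_t,\qquad J_t=\ind{|g^S_{t-1}|<1}.
\]
This is a $\sigma$-martingale that moves only in $S$. Since $|d_t|\leq2$, we have $|g^S_t|\leq3$. By Lemma~\ref{lem:tilt}, $\Delta=\E_S[\omega_Sg^S_T]/3$ is admissible. The attack \eqref{eq:attack} satisfies
\[
\E[Ke\mid x^0,y]=\tfrac13\,\E[Kg^S_T],
\]
where, on the right and below, $x=x^0$, the outputs have law $\prod_tQ(a_t|x^0_t)$, and $S$ is independent of them.

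Let $N$ be the first $t$ with $|g^S_t|\geq1$, with $N=T$ if there is none. Then $J_t=\ind{t\leq N}$. We have $K=M_0+\sum_td_t$. Martingale increments are orthogonal, and $\ind{t\in S}$ is independent of $(J_t,d_t)$. Therefore,
\[
\E[Kg^S_T]=\E\left[(g^S_T)^2\right]=\eps\sum_t\E[J_td_t^2]=\eps\left(\E[M_N^2]-M_0^2\right).
\]
Call this common value $V$. If $|g_T^S|<1$, then $N=T$ and $M_N^2=1$. By Markov's inequality, $\E[M_N^2]\geq1-\Pr(|g^S_T|\geq1)\geq1-V$. Hence $V\geq\eps(1-V-M_0^2)$. Using $\eps\leq1/4$ and $|M_0|<1/16$, we conclude that
\[
\frac V3\geq\frac{\eps(1-M_0^2)}{3(1+\eps)}\geq\frac\eps4 .
\]

\textbf{Part (ii).} Fix $z$ and condition on $e$. By stability, the first period follows a no-signalling distribution. Let $m_i$ be the mean of $(-1)^{a_1}$ when $x_1=i$, and let $n_j$ be the mean of $(-1)^{b_1}$ when $y_1=j$. Let $q_{ij}$ be the probability that $a_1\oplus b_1\neq ij$ at these inputs. Then $|m_i-(-1)^{ij}n_j|\leq2q_{ij}$. The identities
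\begin{align*}
2m_0&=(m_0-n_0)+(m_0-n_1)-(m_1-n_0)+(m_1+n_1),\\
2m_1&=(m_1-n_0)+(m_1+n_1)-(m_0-n_0)+(m_0-n_1)
\end{align*}
give $|m_i|\leq\sum_{k,l}q_{kl}$. The average of each $q_{kl}$ over $e$ is $2\eps$. Thus, $\E[Ke\mid x,y]\leq8\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:pointwise}}
\textbf{Construction.} Fix $t\in\{1,\dots,T\}$ and $b_{<t}$. On the periods $t,\dots,T$, define
\[
\varphi^{t,b_{<t}}(a_{\geq t}|x_{\geq t})=\sum_{b_{\geq t}}H(b)\prod_{k\geq t}Q(a_k,b_k|x_k,y^0_k).
\]
This array is stable because $Q$ is no-signalling, and its absolute value is at most $\prod_{k\geq t}Q(a_k|x_k)$. Apply Proposition~\ref{prop:lift} to these periods, with $\beta_k(y_k,b_k)=\ind{y_k=y^0_k}$. We obtain an array $\Gamma^{t,b_{<t}}$, admissible on the periods $t,\dots,T$, such that
\begin{equation}\label{eq:gamma}
\sum_{b_{\geq t}}\Gamma^{t,b_{<t}}(a_{\geq t},b_{\geq t}|x_{\geq t},y_{\geq t})=c\,\varphi^{t,b_{<t}}(a_{\geq t}|x_{\geq t})
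\end{equation}
at $y_{\geq t}=y^0_{\geq t}$. By stability, the left side does not depend on $y_{\geq t}$. So \eqref{eq:gamma} holds for all $y_{\geq t}$.

Set $\Delta(a,b|x,y^0)=cH(b)\,\omega(a,b|x,y^0)$. For $y\neq y^0$, let $t$ be the first period with $y_t\neq y^0_t$, and set
\[
\Delta(a,b|x,y)=\Gamma^{t,b_{<t}}(a_{\geq t},b_{\geq t}|x_{\geq t},y_{\geq t})\prod_{k<t}Q(a_k,b_k|x_k,y^0_k).
\]
In both cases $|\Delta|\leq\omega$.

\textbf{Stability for Alice.} Fix $s$, $y$, and $b$, and sum over $a_{>s}$. If $y=y^0$, the sum does not depend on $x_{>s}$ because $Q$ is no-signalling. If $y\neq y^0$ and $s\geq t-1$, the same is true because $\Gamma^{t,b_{<t}}$ is stable. If $y\neq y^0$ and $s<t-1$, first sum over $a_{\geq t}$, which removes the dependence on $x_{\geq t}$. Then sum over $a_{s+1},\dots,a_{t-1}$, which enter only through the factors $Q$.

\textbf{Stability for Bob.} Fix $s$ and $y_{\leq s}$, and sum over $b_{>s}$. Suppose first that $y_{\leq s}\neq y^0_{\leq s}$. Then $t\leq s$ does not depend on $y_{>s}$, and the claim follows from the stability of $\Gamma^{t,b_{<t}}$.

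Suppose next that $y_{\leq s}=y^0_{\leq s}$. If $y\neq y^0$, then $t>s$, and \eqref{eq:gamma} gives
\[
\sum_{b_{\geq t}}\Delta(a,b|x,y)=c\sum_{b_{\geq t}}H(b)\,\omega(a,b|x,y^0)=\sum_{b_{\geq t}}\Delta(a,b|x,y^0).
\]
Summing over $b_{s+1},\dots,b_{t-1}$ as well, we get $\sum_{b_{>s}}\Delta(a,b|x,y)=\sum_{b_{>s}}\Delta(a,b|x,y^0)$. Hence, the sum does not depend on $y_{>s}$. \qed

\subsection{Proof of Theorem~\ref{thm:public}}
Let $\alpha'_\tau(x,a)$ be the expectation, over Alice's tape, of $K_A$ times the indicator of the event that defines $\alpha_\tau(x,a)$. Define $\beta'_\tau$ from $K_B$ in the same way, so that $|\beta'_\tau|\leq\beta_\tau$. The tapes are independent. Thus, by \eqref{eq:attack} and \eqref{eq:run},
\[
\E[K_Ae]=\sum_\tau\sum_{x,a,y,b}\alpha'_\tau\,\beta_\tau\,\Delta_\tau,\qquad
\E[K_AK_B]=\sum_\tau\sum_{x,a,y,b}\alpha'_\tau\,\beta'_\tau\,\omega .
\]
It is therefore enough to find, for every $\tau$, an admissible $\Delta_\tau$ with
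\begin{equation}\label{eq:goal}
\sum_{y,b}\beta_\tau(y,b)\,\Delta_\tau(a,b|x,y)=c\sum_{y,b}\beta'_\tau(y,b)\,\omega(a,b|x,y)\qquad\text{for all }a,x.
\end{equation}
Apply Theorem~\ref{thm:pointwise} with $y^0=y^\tau$ and $H(b)=\beta'_\tau(y^\tau,b)/\beta_\tau(y^\tau,b)$, where $0/0=0$. Both $\beta_\tau$ and $\beta'_\tau$ vanish when $y\neq y^\tau$. So $\beta_\tau\Delta_\tau=c\,\beta'_\tau\,\omega$ entrywise, and \eqref{eq:goal} follows. \qed

\subsection{Proof of Corollary~\ref{cor:security}}
Let $K_A,K_B\in\{-1,1\}$ encode the first bits of the keys when the parties accept, and set $K_A=K_B=0$ otherwise. Then $\E[K_AK_B]\geq p-2\delta_{\mathrm{cor}}$. Under the attack of Theorem~\ref{thm:public}, $\E[K_Ae]\geq c\,(p-2\delta_{\mathrm{cor}})$. If accepted keys are replaced with independent uniform strings, then the mean of $K_Ae$ is zero. Since $|K_Ae|\leq1$, the two means differ by at most $2\delta_{\mathrm{sec}}$. \qed

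\subsection{Proof of Theorem~\ref{thm:private}}
Fix $\tau$ and let $\varphi(a|x)=\sum_{y,b}\beta'_\tau(y,b)\,\omega(a,b|x,y)$. This array is stable because $\omega$ is, and $|\varphi|\leq\sum_{y,b}\beta_\tau\,\omega$. Since $\beta_\tau$ is a product over periods, Proposition~\ref{prop:lift} gives an admissible $\Delta_\tau$ that satisfies \eqref{eq:goal}. The proofs of Theorem~\ref{thm:public} and Corollary~\ref{cor:security} use the publicity of Bob's inputs only to obtain \eqref{eq:goal}, so both conclusions follow. \qed

\end{document}
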